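# Interpolation and the Right Weakening Rule: The 650 Extensions of Minimal Logic with Craig Interpolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson's minimal logic is obtained from intuitionistic propositional logic, presented as the full Lambek calculus with exchange, contraction, and weakening, by dropping right weakening. We determine all of its axiomatic extensions that have the Craig interpolation property. There are exactly 650; equivalently, exactly 650 varieties of pointed Brouwerian algebras have the amalgamation property. We give an explicit finite axiomatization of each of these logics and show that each has the finite model property and is decidable.

## 1. Introduction

Maksimova [6] showed that only eight axiomatic extensions of intuitionistic propositional logic IPC have Craig interpolation, by finding the eight varieties of Heyting algebras with the amalgamation property. Complete lists of this kind remain rare. The list for normal extensions of S4, for example, was finished only recently [15].

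Fussner, Metcalfe, and Santschi [3] examined how Maksimova's theorem depends on the structural rules. IPC is the full Lambek calculus with exchange, contraction, and left and right weakening. Replacing weakening by mingle, and assuming semilinearity, they found continuum-many extensions with deductive interpolation in which exchange is not derivable, and exactly sixty in which it is. When the constant $\mathrm f$ is not identified with the unit, the latter number remains finite but exceeds 12,000,000. These finite counts rest on the structure theory of finite chains.

Here we remove only right weakening. The result is Johansson's minimal logic J [5]. Its algebras, the *Johansson algebras*, are Brouwerian algebras with an arbitrary constant $\mathrm f$, that is, commutative idempotent integral pointed residuated lattices. In general they are neither semilinear nor locally finite.

Interpolation above J has been studied at length. Maksimova related it to amalgamation [7] and introduced matched products to establish it [8]. She classified the logics with interpolation among those containing excluded middle [9] and among those containing $(\mathrm f\to p)\lor(p\to \mathrm f)$ [10]. Maksimova and Yun proved interpolation for further families [11, 12], and showed that only finitely many finite-layered pre-Heyting logics have it [14]. The general problem is surveyed in [13], and is singled out in [2] as one for which existing methods have not produced a classification. We give the complete classification.

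**Theorem A.**

(i) *Exactly 650 varieties of Johansson algebras have the amalgamation property.*

(ii) *Exactly 650 axiomatic extensions of* J *have the Craig (equivalently, deductive) interpolation property.*

As in Maksimova's count, the trivial variety is included. The list is explicit, and its description yields our second result.

**Theorem B.** *Every axiomatic extension of* J *with Craig interpolation is finitely axiomatizable, has the finite model property, and is decidable.*

Both halves of the classification rest on one family of finite frames, the *standard diagrams*. For a logic on the list, an implication without an interpolant is refuted in a standard diagram. This construction combines matched products with selective filtration, in the spirit of Smoryński [17]. Conversely, amalgamation forces all standard diagrams of a given kind into a variety once a few small frames belong to it. The strategy of forcing large algebras from small ones is that of [6] and [3]. A number of the listed logics were known to have interpolation from the papers cited above; our proof treats all of them together.

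Section 2 recalls the algebraic background, and Section 3 presents the list. In Section 4 we prove interpolation for its members. Section 5 develops consequences of amalgamation, which we use in Section 6 to show that the list is complete.

## 2. Interpolation and amalgamation

A logic has *Craig interpolation* if, whenever it proves $\varphi\to\psi$, it proves $\varphi\to\chi$ and $\chi\to\psi$ for some $\chi$ whose variables occur in both $\varphi$ and $\psi$. A variety has the *amalgamation property* if any two embeddings with a common domain can be completed to a commuting square of embeddings. Put
$$\rho_0=a,\qquad \rho_1=a\lor(a\to b),\qquad \rho_2=(a\to b)\lor(b\to a),\qquad \rho_3=\mathrm e .$$

**Proposition 2.1** ([6, 7]; see also [4]).

(i) *An axiomatic extension of* J *has Craig interpolation if and only if it has deductive interpolation, if and only if its variety has the amalgamation property.*

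(ii) *Seven non-trivial varieties of Heyting algebras have the amalgamation property. They are finitely axiomatized, and their rooted Esakia spaces form the following classes:*

- CL: *the one-point space;*
- LS: *chains with at most two points;*
- LV: *spaces of depth at most two with at most two maximal points;*
- LP: *spaces of depth at most two;*
- LC: *chains;*
- KC: *spaces with a greatest point;*
- IPC: *all rooted spaces.*

*In each class, two surjective p-morphisms with a common codomain can be completed to a commuting square of surjections within the class.*

(iii) *Four varieties of Brouwerian algebras have the amalgamation property. They are axiomatized by $\rho_0,\dots,\rho_3$.*

A *space* is an Esakia space $X$ with a greatest point $\infty$ and a distinguished non-empty clopen upset, whose points are called *abnormal*. The other points are *normal* and form a subspace $N_X$. The non-empty clopen upsets form a Johansson algebra in which $\mathrm f$ is the set of abnormal points. *Morphisms* are continuous p-morphisms that preserve both normality and abnormality.

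Adjoining a new bottom to an algebra and applying Esakia duality [1] shows that spaces are dual to Johansson algebras. This is the topological form of Segerberg's semantics [16]. We write $X\in\mathsf V$ if the algebra of $X$ lies in $\mathsf V$. Varieties are closed under images and closed upsets, and are generated by their rooted spaces. *Amalgamating* surjections $X\to Z\leftarrow Y$ in $\mathsf V$ produces a space $W\in\mathsf V$ with surjections onto $X$ and $Y$ that agree over $Z$. The two images of a point of $W$ are its *coordinates*.

We use the following facts freely. Downsets generated by clopen sets are clopen, and upsets generated by closed sets are closed. Closed upsets are intersections of clopen upsets. Every point of a closed set lies between a minimal and a maximal point of that set. The maximal points of $N_X$ form a closed set. For normal points, "maximal" always refers to $N_X$.

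For a normal point $x$, define:

- $Q(x)$, the set of abnormal points above $x$ other than $\infty$;
- $B(x)$, the union of the sets $Q(y)$ for maximal $y\ge x$, whose members are the *base points* of $x$;
- $I(x)=Q(x)\setminus B(x)$, whose members are the *inner points* of $x$.

Call $x$ *critical* if it is not maximal in $N_X$ but is maximal in some clopen subset of $N_X$. A point of $Q(x)$ is then *old* at $x$ if it lies in $Q(y)$ for some normal $y>x$, and *new* otherwise. Together with $\infty$, both the base points and the old points form closed upsets.

## 3. The list

A poset has *rank* $0$ if it is empty, rank $1$ if it is a non-empty antichain, and rank $2$ if it is not an antichain but all of its principal upsets are chains. Otherwise it has rank $3$.

Let $\mathsf O,\mathsf A,\mathsf F,\mathsf T$ be the classes of posets of rank at most $0,1,2,3$. Let $\mathsf P,\mathsf L,\mathsf R$ consist of those members of $\mathsf A,\mathsf F,\mathsf T$, respectively, that are empty or have a least point. These seven classes are closed under intersection. We call $\mathsf O,\mathsf P,\mathsf L,\mathsf R$ *rooted*, and write $\operatorname{rk}\gamma$ for the largest rank in a class $\gamma$.

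Put $\Box a=\mathrm f\lor(\mathrm f\to a)$ and $\neg a=a\to\mathrm f$.

**Lemma 3.1.** *A space validates a formula in the table if and only if the corresponding condition holds for all normal $x$. Prefixing $\neg\neg$ to the formula in* (C1) *or* (C2) *restricts the condition to maximal $x$.*

| | Condition | Formula |
|---|---|---|
| (C1) | $Q(x)$ has rank $\le k$ | $\Box\rho_k(a,b)$ |
| (C2) | $Q(x)\in\mathsf R$ | $\Box(a\lor b)\to\Box a\lor\Box b$ |
| (C3) | $I(x)$ has rank $\le k$ | $\neg\neg\Box c\to\Box\rho_k(a\lor c,b\lor c)$ |
| (C4) | $Q(y)$ is the same for all maximal $y\ge x$ | $\neg\Box a\lor\neg\neg\Box a$ |
| (C5) | $I(x)$ lies below $B(x)$ | $\neg\neg\Box a\to\Box(b\to a)\lor\neg\neg\Box b$ |
| (C6) | $Q(x)\setminus Q(y)$ lies below $Q(y)$ for normal $y\ge x$ | $\Box(b\to a)\lor(\Box a\to\Box b)$ |
| (C7) | each $q\in I(x)$ is least in $Q(y)$ for some normal $y\ge x$ | $(\Box a\to\Box b)\land\neg\neg\Box b\to\Box(a\to b)$ |
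| (C8) | if $x$ is critical, its new points form an antichain | $(\Box\rho_1(a\lor c,b\lor c)\to\Box c)\land\neg\neg\Box c\to\Box c$ |

*Proof.* The formulas hold at all abnormal points. A normal point $x$ satisfies $\Box a$ exactly when $Q(x)\subseteq a$, and $\neg\neg\Box a$ exactly when $B(x)\subseteq a$. In (C1)–(C7), the condition therefore implies the formula.

If one of (C1)–(C6) fails, separating the points concerned by clopen upsets gives a refutation. For (C2), use the fact that two minimal points of $Q(x)$ lie in disjoint clopen downsets of $Q(x)$.

Suppose that the formula in (C7) is valid and $q\in I(x)$. For clopen upsets $a\ni q$ and $b\supseteq B(x)$ with $q\notin b$, some normal $y\ge x$ satisfies $Q(y)\subseteq a$ and $Q(y)\not\subseteq b$. By compactness, one $y$ does so for all such $a,b$. Then $q$ is least in $Q(y)$.

If the formula in (C8) fails, a maximal point refuting $\Box c$ under the antecedent is critical and has two comparable new points. Conversely, given two comparable new points, choose $c$ containing all old points and neither of these two. ∎

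A *description* $\mathfrak d$ specifies the following.

- A class $\lambda$ from Proposition 2.1(ii), which must contain the normal part of ${\uparrow}x$ for every normal $x$.
- One of the seven classes $\beta$, which must contain $Q(y)$ for every maximal $y$.
- Whether *splitting* is allowed. If not, (C4) is imposed. It may be allowed only if $\lambda\in\{\mathrm{LV},\mathrm{LP},\mathrm{IPC}\}$ and $\beta\ne\mathsf O$.
- One of the following families, with its parameter $\gamma$ if it has one. In families 1–6 we require $\lambda\neq\mathrm{CL}$.

| Family | Conditions | Restrictions |
|---|---|---|
| 0 | $I(x)=\emptyset$ | none |
| 1 | $Q(x)\in\gamma$ | $\gamma\in\{\mathsf A,\mathsf F,\mathsf R,\mathsf T\}$; $\mathsf O\ne\beta\subseteq\gamma$ |
| 2 | $I(x)\in\gamma$, (C5) | no splitting; $\beta$ rooted; $\gamma\in\{\mathsf A,\mathsf F,\mathsf R,\mathsf T\}$, or $\gamma=\mathsf L$ and $\lambda\notin\{\mathrm{KC},\mathrm{IPC}\}$ |
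| 3 | (C2), (C7) | $\beta$ rooted |
| 4 | (C2), (C6) | $\lambda=\mathrm{LC}$; $\beta$ rooted |
| 5 | $Q(x)\in\gamma$, $I(x)\in\mathsf A$ | no splitting; $\gamma\in\{\mathsf F,\mathsf T\}$; $\beta\in\{\mathsf A,\mathsf F,\mathsf R,\mathsf T\}$; $\beta\subseteq\gamma$ |
| 6a | those of family 1, (C8) | those of family 1; $\lambda=\mathrm{LC}$; $\gamma\in\{\mathsf F,\mathsf T\}$ |
| 6b | those of family 2, (C8) | those of family 2; $\lambda=\mathrm{LC}$; $\gamma\in\{\mathsf F,\mathsf T\}$ |

Every description is finitely axiomatizable. For $\lambda$, replace each variable $p$ in its axioms by $p\lor\mathrm f$. In family 2, the requirement $I(x)\in\mathsf R$ amounts to (C2).

Let $\kappa(\mathfrak d)$ be the largest rank of a set $Q(x)$ in a space satisfying $\mathfrak d$. For $\kappa(\mathfrak d)\le k\le3$, let $\mathsf V(\mathfrak d,k)$ be the variety defined by $\mathfrak d$ and $\mathrm f\to\rho_k$. Its rooted spaces are those with a normal root that satisfy $\mathfrak d$, together with those with an abnormal root that validate $\rho_k$.

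**The list** consists of the varieties $\mathsf V(\mathfrak d,k)$ and the four varieties defined by $\mathrm f$ and $\rho_k$.

The value of $\kappa$ is read off from the conditions.

- It is $\operatorname{rk}\beta$ in family 0, $\operatorname{rk}\gamma$ in families 1, 5, and 6a, and $3$ in family 4.
- In families 2 and 6b, it is $\operatorname{rk}\gamma$ if $\beta=\mathsf O$, and $\max(2,\operatorname{rk}\beta,\operatorname{rk}\gamma)$ otherwise.
- In family 3, it is $3$ if splitting is allowed or $\lambda\in\{\mathrm{KC},\mathrm{IPC}\}$. Otherwise the inner points form a chain below the base points. So $\kappa=1$ if $\beta=\mathsf O$ and $\lambda$ has depth two, and $\kappa=\max(2,\operatorname{rk}\beta)$ in the remaining cases.

Each description contributes $4-\kappa(\mathfrak d)$ entries. For $\lambda\ne\mathrm{CL}$ there are six choices without splitting and three with it. The totals are as follows.

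| Family | Number of entries |
|---|---|
| 0 | $7\cdot16+3\cdot12=148$ |
| 1 | $9\,(6+8+3+6)=207$ |
| 2 | $6\,(8+7+4+4)+4\cdot7=166$ |
| 3 | $3\cdot8+7+2\cdot4+3\cdot3=48$ |
| 4 | $4$ |
| 5 | $6\,(4+4)=48$ |
| 6a, 6b | $(8+6)+(7+4)=25$ |

With the four varieties satisfying $\mathrm f$, the list has $650$ entries.

## 4. Interpolation for the listed logics

Our aim in this section is to prove the following result.

**Theorem 4.1.** *The logic of every variety on the list has Craig interpolation and the finite model property.*

A *diagram* over an Esakia space $N$ is a finite poset $S$ with an order-preserving assignment of a non-empty clopen downset of $N$, its *label*, to each point. It denotes the space $N\cup S\cup\{\infty\}$ in which the normal points below $s\in S$ are those in its label.

We write $\ell(S)$ for the union of the labels and $S\sqcup S'$ for disjoint union. The diagram $S+S'$ has $S$ placed below $S'$, and $E+S$ is $S$ with a new least point labelled $E$. A label is *dense* if it contains no maximal point. A finite poset is *tree-like* if the points below any given point form a chain. A *block at $w\in N$* is a tree-like poset with constant label ${\downarrow}w$.

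Let $N\in\lambda$ be a finite tree or, if $\lambda=\mathrm{KC}$, a finite tree with a top added (or a single point). A *standard diagram* for $\mathfrak d$ over $N$ has bases and an inner part. If splitting is allowed, there is a base at each maximal point, which is a block in $\beta$. Otherwise there is one tree-like base $B\in\beta$, with label $N$. The inner part depends on the family.

- **Family 0.** It is empty.
- **Families 1 and 2, $\gamma\in\{\mathsf A,\mathsf F,\mathsf T\}$.** It consists of a block in $\gamma$ at each non-maximal $w$.
- **Families 1 and 2, $\gamma=\mathsf R$.** It consists of a non-empty block in $\mathsf R$ at each non-maximal $w$. The least point $m_w$ of this block is put below all abnormal points above $w$.
- **Family 3.** It is as in the previous case, with one-point blocks.
- **Family 4, and family 2 with $\gamma=\mathsf L$.** It consists of a non-empty block in $\mathsf R$, respectively $\mathsf L$, at each non-maximal $w$. This block is put below all other abnormal points above $w$.
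- **Family 5.** It consists of trees, which are chains if $\gamma=\mathsf F$. Each root has a label ${\downarrow}w$ with $w$ non-maximal. The other points have label $N$ and form a poset of rank at most $\operatorname{rk}\beta$. If $\beta=\mathsf R$, they are put above the least point of $B$, and there are none if $B$ is empty.
- **Families 6a and 6b.** It consists of trees, which are chains if $\gamma=\mathsf F$. Their labels are dense and strictly increase along the order. All leaves of one tree have the same label.

In families 2 and 6b, the inner part is put below $B$. By inspection, standard diagrams satisfy $\mathfrak d$.

Fix surjections $g\colon X\to Z$ and $h\colon Y\to Z$ of rooted spaces. Fix finite subformula-closed sets $\Sigma_1,\Sigma_2$ containing $\mathrm f$. Fix valuations on $X$ and $Y$ whose values at the common variables are pulled back from one valuation on $Z$.

A *pair* is an element $(p,p')\in X\times Y$ with $g(p)=h(p')$. Its *type* is $(\tau_1(p),\tau_2(p'))$, where $\tau_i$ lists the true formulas of $\Sigma_i$. Pairs and types are ordered coordinatewise.

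We shall assign types of pairs to the points of a finite space, preserving order and normality. Call a point *witnessed* if, whenever an implication $\varphi\to\psi\in\Sigma_i$ is missing from its $i$th type, some point above it has $\varphi$ but not $\psi$ in its $i$th type. If all points are witnessed, an induction on formulas shows that each point satisfies exactly those formulas of $\Sigma_i$ that lie in its $i$th type.

Call closed sets $S\subseteq X$ and $S'\subseteq Y$ of abnormal points *matched* if:

- they have greatest points $t$ and $t'$, and $g(S)=h(S')$;
- every point above a point of $S$ lies in $S$ or above $t$, and likewise for $S'$.

The restrictions of $g$ and $h$ are then p-morphisms onto $g(S)$.

**Lemma 4.2.** *Let $S,S'$ be matched, with $S\setminus\{t\}$ and $S'\setminus\{t'\}$ in one of the seven classes $\gamma$. There is a tree-like $C\in\gamma$, typed by pairs from $S\times S'$, with the following properties when $C$ is placed below a witnessed point $\top$ having the type of $(t,t')$.*

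(i) *All points of $C$ are witnessed.*

(ii) *For every $q\in S$, some point of $C\cup\{\top\}$ has first type contained in $\tau_1(q)$, and likewise for $S'$.*

(iii) *If $\gamma$ is rooted, the least point of $C\cup\{\top\}$ has the type of the pair of least points.*

*Proof.* First find a poset $M\in\gamma$ with a top adjoined, together with surjective p-morphisms onto $S$ and $S'$ that agree over $Z$.

- For $\mathsf T$ and $\mathsf R$, take all pairs in $S\times S'$.
- For $\mathsf O$ and $\mathsf P$, take $(t,t')$ and the pair of least points.
- For $\mathsf L$, amalgamate the chains of clopen upsets and dualize.
- For $\mathsf A$ and $\mathsf F$, apply the construction for $\mathsf P$ or $\mathsf L$ above each pair, and take the disjoint union with the tops identified.

Now disregard the type of the top. Pick a point of $M$ for each minimal remaining type. Recursively, give each picked point one immediate successor for each type minimal among the strictly larger types occurring above it. This produces a finite tree-like poset $C$.

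The poset $C$ has comparable points, branching, or several minimal points only if $M$ without its top does. So $C\in\gamma$, and (ii) and (iii) hold. An implication missing at a point of $C$ is either witnessed by that point or missing at an immediate successor or at $\top$. This gives (i). ∎

**Proposition 4.3.** *If $X$ and $Y$ have normal roots and satisfy $\mathfrak d$, then some standard diagram for $\mathfrak d$ has a typing in which all points are witnessed and the root has the type of the pair of roots.*

*Proof.* Proposition 2.1(ii) gives $N^*\in\lambda$ with surjections $v\mapsto x_v$ and $v\mapsto y_v$ onto $N_X$ and $N_Y$ that agree over $Z$. The *extended type* of $v$ consists of the type of $(x_v,y_v)$ and the sets $\tau_1[Q(x_v)]$ and $\tau_2[Q(y_v)]$. Extended types partition $N^*$ into finitely many clopen classes. Call a point *final* if it is maximal in its class.

Select a final point in the class of the root. Whenever $w$ has been selected, select a final point above $w$ in each class that occurs strictly above $w$. Extended types change monotonically, so the selected set is finite. Its maximal points are maximal in $N^*$, so it belongs to $\lambda$. Unravel it into a tree $N$, keeping its top if $\lambda=\mathrm{KC}$. We identify the nodes of $N$ with the points they come from, and give $w$ the type of $(x_w,y_w)$.

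It suffices to add witnessed abnormal points so that the following holds, together with its analogue for $Y$:

$(*)$ for every node $w$ and $q\in Q(x_w)$, some abnormal point above $w$ has first type contained in $\tau_1(q)$.

The nodes are then witnessed too. If $q\in Q(x_v)$ for some $v>w$ in $N^*$, then $(*)$ follows from the same statement at a higher node.

Let $m(x)$ denote the least point of $Q(x)\cup\{\infty\}$, when it exists. Obtain the bases from Lemma 4.2, applied to $Q(x_w)\cup\{\infty\}$ and $Q(y_w)\cup\{\infty\}$ for maximal $w$. Without splitting, these sets do not depend on $w$. This settles family 0.

In families 2 and 6b, let $S(x)$ consist of $I(x)$ and the least point of $B(x)\cup\{\infty\}$. In the other families, let $S(x)=Q(x)\cup\{\infty\}$. The sets $S(x_w)$ and $S(y_w)$ are matched. Whenever a block must be non-empty and Lemma 4.2 returns the empty poset, use one point with the type of $\top$.

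*Families 1 and 2, $\gamma\ne\mathsf L$.* Obtain the block at $w$ from $S(x_w)$ and $S(y_w)$. If $\gamma=\mathsf R$, its least point has the type of $(m(x_w),m(y_w))$, so the additional comparabilities preserve types.

*Family 3.* Give $m_w$ the type of $(m(x_w),m(y_w))$. By (C7), every point of $Q(x_w)$ is $m(x_w)$ or belongs to $Q(x_v)$ for some $v>w$. Hence $(*)$ holds and $m_w$ is witnessed, by downward induction.

*Family 4, and family 2 with $\gamma=\mathsf L$.* Let $w'$ be an immediate successor of $w$ in $N$. Obtain the block at $w$ from the matched sets $\{q\in Q(x_w)\cup\{\infty\}:q\le m(x_{w'})\}$ and $\{q\in Q(y_w)\cup\{\infty\}:q\le m(y_{w'})\}$. By induction, the least abnormal point above $w'$ serves as $\top$.

*Families 5 and 6.* In family 5, put $O=B(x_w)\cup\{\infty\}$ and $O'=B(y_w)\cup\{\infty\}$. In family 6, the final point $w$ has a cover $w^+$ in the chain $N^*$; put $O=S(x_{w^+})$ and $O'=S(y_{w^+})$. In both cases $g(O)=h(O')$, and $S(x_w)\setminus O$ and $S(y_w)\setminus O'$ are antichains. In family 6, this follows from (C8), since $x_{w^+}$ equals or covers $x_w$, and likewise for $Y$.

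Let $q\in S(x_w)\setminus O$. Choose $q'$ maximal among the points of $S(y_w)$ over $g(q)$, taking $q'\in O'$ if possible. Every pair $(u,u')>(q,q')$ in $S(x_w)\times S(y_w)$ lies in $O\times O'$. Indeed, $u>q$ by maximality of $q'$, so $u\in O$. If $q'\notin O'$, then $g(q)\notin g(O)$, so $u'>q'$ and $u'\in O'$.

These pairs form a closed set, so each lies above a minimal one. If $\gamma=\mathsf F$, there is only one minimal pair: take the least possible $u$, and then the least possible $u'$.

Form a tree whose root has the type of $(q,q')$. Above the root, for each type of a minimal pair $(u,u')$, put the tree given by Lemma 4.2 for ${\uparrow}u\cap S(x_w)$ and ${\uparrow}u'\cap S(y_w)$. Here we use the rooted class of rank $\operatorname{rk}\beta$ in family 5, and of rank $\operatorname{rk}\gamma$ in family 6. The root is witnessed. Keep one such tree for each value of $\tau_1(q)$, and proceed symmetrically for $Y$.

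Label the roots by ${\downarrow}w$. In family 5, label the other points by $N$. In family 6, the next node $w'$ has the extended type of $w^+$. Insert a sufficiently long chain of copies of $w'$ just below it. Use their downsets to label the other points according to height, giving all non-root leaves the largest of these labels. The result is a standard diagram satisfying $(*)$. ∎

*Proof of Theorem 4.1.* Suppose that $\varphi\to\psi$ has no interpolant. Let $X,Y,Z$ be the duals of the free algebras on the variables of $\varphi$, of $\psi$, and of both. The image in $Z$ of the truth set of $\varphi$ is a closed upset. It meets the image of the set of points refuting $\psi$, since a separating clopen upset would be an interpolant.

Pass to the principal upsets generated by such a pair. If the roots are normal, Proposition 4.3 gives a finite space in the variety that refutes $\varphi\to\psi$. If they are abnormal, use Lemma 4.2 with the rooted class of rank $k$. Taking $X=Y=Z$ in the same constructions gives the finite model property. ∎

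## 5. Consequences of amalgamation

Throughout this section and the next, $\mathsf V$ is a variety with the amalgamation property that does not validate $\mathrm f$.

The Heyting algebras in $\mathsf V$ have the amalgamation property, because the elements above $\mathrm f$ in an amalgam again form an amalgam. They determine a class $\lambda$. Sending all abnormal points to $\infty$ shows that $N_X\in\lambda$ for every $X\in\mathsf V$ with a normal root. A *finite $N$* will always mean a finite member of $\lambda$. To *delete* abnormal points is to send them to $\infty$.

We use four *shapes* of diagram:

- $[D]$, a single point;
- $[E\prec D]$, a chain $r<s$;
- $[E\prec D_1,D_2]$, a point $r$ below incomparable points $s_1,s_2$;
- $[D_1,D_2]$, two incomparable points $s_1,s_2$.

If $E=\emptyset$, the point $r$ is omitted. For a clopen set $C$ of abnormal points not containing $\infty$, let $\ell(C)$ be the set of normal points below $C$.

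**Lemma 5.1.** *Let $X\in\mathsf V$, and let $C,C_1,C_2$ be such sets. Then $\mathsf V$ contains the following diagrams over $N_X$:*

(i) *$[\ell(C)]$;*

(ii) *$[\ell(G)\prec\ell(C)]$, if $G\subseteq{\downarrow}C\setminus C$ is a clopen downset of abnormal points;*

(iii) *$[\ell(G)\prec\ell(C_1),\ell(C_2)]$, if no point of $C_1$ is comparable with a point of $C_2$, and $G$ is the set of abnormal points in ${\downarrow}C_1\cap{\downarrow}C_2$.*

*Proof.* Send $G$ to $r$. Send the remaining abnormal points of ${\downarrow}C$ or ${\downarrow}C_i$ to the corresponding upper point, and delete all others. This is a morphism. ∎

The lemma applies to small neighbourhoods of any abnormal point other than $\infty$, and of any two such points. An inner point of the root has a neighbourhood with dense label. A new point at the root $x$ has a neighbourhood with label $\{x\}$. To *pass to $x$* is to restrict to ${\uparrow}x$.

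**Lemma 5.2.** *Let $X\to Z\leftarrow Y$ be surjections of finite spaces in $\mathsf V$. If one of the two fibres over each point of $Z$ is a singleton, then the space of all pairs belongs to $\mathsf V$.*

*Proof.* Map an amalgam to the space of pairs by taking coordinates. Suppose that $(u,u')$ lies above the coordinates of $w$, with $u'$, say, alone in its fibre. Any $w'\ge w$ over $u$ has coordinates $(u,u')$. So the map is a p-morphism, and it is surjective for the same reason. ∎

In particular, diagrams in $\mathsf V$ can be *pulled back* along surjective p-morphisms between finite members of $\lambda$. Conversely, if all labels are preimages under a p-morphism, the diagram maps onto the corresponding diagram over its codomain. We use this to read shapes over $N$ from amalgams of diagrams over $N$.

Write $D\ll D'$ if $D\subseteq D'$ and every point of $D$ lies below a point of $D'\setminus D$. The symbols $\mathsf n,\mathsf o,\mathsf b$ stand for labels satisfying
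$$\emptyset\ne\mathsf n\ll\mathsf o\ll\mathsf b=N,$$
where symbols that do not occur are ignored. Such labels define a p-morphism from $N$ onto a chain with at most three points. Hence, if one instance of a shape with these symbols lies in $\mathsf V$, so do all its instances over finite $N$. Passing to a maximal point of a dense label shows that $\mathsf V$ has inner points if and only if it has new points, if and only if $[\mathsf n]\in\mathsf V$.

**Lemma 5.3 (substitution).** *Let $X\in\mathsf V$ be a diagram over a finite $N$, and let $s\in X$. Let $E$ be the union of the labels strictly below $s$. Let $S$ be a diagram with $\ell(S)$ equal to the label of $s$, and let $S'$ be a non-empty upset of $S$.*

*Suppose that $\mathsf V$ contains $S$ together with a further point labelled $E$ whose strict upset is $S'$, this point being omitted if $E=\emptyset$. Then $\mathsf V$ contains the result of replacing $s$ by $S$, with the points formerly above $s$ lying above $S$, and those formerly below $s$ lying below $S'$.*

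*Proof.* Map both diagrams onto $[E\prec\ell(S)]$, with fibres $\{s\}$ and $S$ over the upper point, and apply Lemma 5.2. ∎

We take $S'=S$ unless stated otherwise. Substitution gives three rules.

- **(R1)** If $S_1$, $S_2$, and $[\ell(S_1),\ell(S_2)]$ lie in $\mathsf V$, so does $S_1\sqcup S_2$.
- **(R2)** If $S\in\mathsf V$ has a least point labelled $D$ and $[E\prec D]\in\mathsf V$, then $E+S\in\mathsf V$.
- **(R3)** If $E+S_1$, $E+S_2$, and $[E\prec\ell(S_1),\ell(S_2)]$ lie in $\mathsf V$, so does $E+(S_1\sqcup S_2)$.

Say that $\mathsf V$ *realizes* a class $\gamma$ at $D$ if it contains those of $[D]$, $[D\prec D]$, $[D\prec D,D]$, and $[D,D]$ whose underlying posets lie in $\gamma$. By the rules, it then contains every tree-like member of $\gamma$ with constant label $D$.

Let $\beta$ be the least of the seven classes containing $Q(y)$ for all maximal $y$ in spaces of $\mathsf V$. By Lemma 5.1, $\mathsf V$ realizes $\beta$ at $\mathsf b$.

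**Lemma 5.4.** *If $[E\prec D_1,D_2]\in\mathsf V$ and $D_2\subseteq D_1$, then $[E\prec D_2,D_2]\in\mathsf V$. Here $E$ may be empty.*

*Proof.* Map the shape onto $[E\prec D_1]$ twice, sending $s_2$ first to $s$ and then to $\infty$, and amalgamate. Apply Lemma 5.1(iii) to the points with coordinates $(s_2,s_1)$ and those with coordinates $(\infty,s_2)$. Their common abnormal lower bounds are the points with coordinates $(r,r)$. ∎

We say that $\mathsf V$:

- *splits* if (C4) fails in $\mathsf V$;
- is *principal* if (C2) holds in $\mathsf V$;
- is *stacked* if, at every critical point, all new points lie below all old points;
- is *loose* if, at some critical point, some new point is not below some base point.

A label is *regular* if it is generated by maximal points. The *fork* is a root below two maximal points. We denote the downsets of these two points by $F_1$ and $F_2$.

**Lemma 5.5.** *Suppose that $\mathsf V$ splits. Then it contains $[E\prec F_1,F_2]$ over the fork, with $E$ empty or consisting of the root. It realizes $\beta\ne\mathsf O$ at every regular label over a finite $N$.*

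*Proof.* Lemma 5.1 gives $[D]\in\mathsf V$ over a rooted space, where $D$ contains some but not all maximal points. Pass to a point $x$ maximal among those lying below maximal points of both kinds. Classify the points above $x$ by the kind of their maximal successors and by membership in $D$. This yields either $[F_1]$ over the fork, or $[\{x,y,c\}]$ over the poset given by $x<y$ and $x<c<t$.

In the latter case $\lambda=\mathrm{IPC}$. Let $N$ consist of a root below a point $t$ and two chains $c_1<y_1$ and $c_2<y_2$. Both $N\setminus\{t,y_1\}$ and $N\setminus\{t,y_2\}$ are pullbacks of $\{x,y,c\}$. Amalgamating the corresponding one-point diagrams over $N$ gives $[N\setminus\{t\}]$, which maps onto $[F_1]$.

Now amalgamate $[F_1]$ and $[F_2]$ over the fork, and pass to a maximal point over its root. Apply Lemma 5.1(iii) to the two sets of points having just one coordinate different from $\infty$. This gives $[E\prec F_1,F_2]$.

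Finally, amalgamate this diagram over $[\mathsf b]$ with any shape in $\mathsf V$ labelled entirely by $\mathsf b$, deleting nothing. Apply Lemma 5.1 to the points that lie over $s_1$ in the first diagram and over an upper point of the shape. For a chain, let $G$ consist of their lower bounds over its lower point. We obtain the same shape with constant label $F_1$. Every regular label other than $N$ is a pullback of $F_1$. ∎

**Lemma 5.6.** *Suppose that $\mathsf V$ has new points. Over a finite $N$, let $\emptyset\ne E\ll D_i$ and $[D_i]\in\mathsf V$ for $i=1,2$. Assume that $\mathsf V$ is principal or stacked, or that $\mathsf V$ is not loose and the $D_i$ are regular. Then:*

(i) *$[E\prec D_1]\in\mathsf V$;*

(ii) *$[D_1,D_1]\notin\mathsf V$;*

(iii) *$[E\prec D_1,D_2]\in\mathsf V$ if $D_1\cap D_2=E$.*

*Proof.* Amalgamate $[E]$ over $N$ with, respectively, $[D_1]$, a supposed member $[D_1,D_1]$ of $\mathsf V$, or both $[D_1]$ and $[D_2]$. Let $w$ be maximal among the normal points over $E$. It lies below a new point $p$ over the point of $[E]$. By hypothesis, $p$ can be chosen below all old points of $w$, or below all base points of $w$.

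There are normal points above $w$ over $D_i\setminus E$, and maximal ones if $D_i$ is regular. They lie below points whose only coordinate other than $\infty$ is any prescribed point labelled $D_i$. Hence $p$ lies below such points. This is impossible in (ii). In (i) and (iii), Lemma 5.1 gives the required shape. ∎

**Lemma 5.7.** *Suppose that $\mathsf V$ has new points and is principal or not loose. Then $\beta$ is rooted. Moreover, over a finite $N$, if $S\in\mathsf V$ has dense labels and $B\in\beta$ is tree-like with label $N$, then $S+B\in\mathsf V$.*

*Proof.* The first claim follows from Lemma 5.6(ii). For the second, assume that $S$ and $B$ are non-empty. By Lemma 5.6(i) and (R2), $\ell(S)+B\in\mathsf V$. Map it onto $[\ell(S)]$ by deleting $B$, map all of $S$ to the point of $[\ell(S)]$, and apply Lemma 5.2. ∎

**Lemma 5.8.** *If $\mathsf V$ has new points and is not principal, then $[\mathsf n,\mathsf n]\in\mathsf V$.*

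*Proof.* Two minimal points of some $Q(x)$ give $[D_1,D_2]\in\mathsf V$ with $D_1\cap D_2\ne\emptyset$. Pass to a maximal point $x$ of this intersection. If $x$ is a maximal normal point, pull back to the two-element chain. So we may assume that the root $x$ is critical.

Amalgamate with $[\mathsf n]$ over the two-element chain, and pass to a maximal point $w$ over $x$. Then $Q(w)$ has a new point and no least point. It therefore has two minimal points, one of them new. This gives $[D,\{w\}]\in\mathsf V$ for some $D\ni w$, and Lemma 5.4 applies. ∎

**Lemma 5.9.** *Suppose that $\mathsf V$ is not loose and that some new point is not least in its set $Q(x)$. Then $\mathsf V$ does not split and satisfies* (C5). *If $\mathsf V$ is also stacked, then $\lambda\notin\{\mathrm{KC},\mathrm{IPC}\}$.*

*Proof.* Let $q$ be new at the root $x$ of $Y\in\mathsf V$, with $q\not\le p\in Q(x)$. Since $\mathsf V$ is not loose, $p$ is inner. A clopen downset containing $p$, missing $q$, and having dense label gives a map $Y\to[\mathsf n]$ that deletes $q$.

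Suppose that $\mathsf V$ splits, or that it is stacked and $\lambda$ contains the four-element diamond. Lemma 5.6(iii) gives $[E\prec D_1,D_2]\in\mathsf V$ over the fork or the diamond. Here $E$ is the root, and the $D_i$ are the downsets of its two covers. Map this onto $[\mathsf n]$ by deleting $s_1$ and $s_2$, and amalgamate with $Y$.

At a maximal point over $x$, a point over $q$ is new and does not lie over $r$. So, for some $i$, it lies below no point over $s_i$. For the fork this makes $\mathsf V$ loose, and for the diamond it contradicts stackedness.

Finally, suppose that an inner point is not below a base point $u$. Choose a neighbourhood of it that misses ${\downarrow}u$ and has dense label, and pass to a maximal point of that label. There is no splitting, so $u$ is still a base point. Again $\mathsf V$ would be loose. ∎

**Lemma 5.10.** *Suppose that $\mathsf V$ is not stacked. Let $\mathsf d$ be $\mathsf b$ if $\mathsf V$ is loose, and $\mathsf o$ otherwise. All diagrams below are over finite $N$.*

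(i) *If $\mathsf V$ is principal, it realizes $\mathsf R$ at $\mathsf n$. It contains $[E\prec D,E]$ whenever $\emptyset\neq E\ll D$ and either $D$ is dense, or $\mathsf V$ is loose and $[D]\in\mathsf V$.*

(ii) *If $\mathsf V$ is not principal, it contains $[\mathsf d,\mathsf n]$. It contains $S\sqcup S'$ whenever $S,S'\in\mathsf V$, the labels of $S'$ are dense, and either those of $S$ are dense, or $\mathsf V$ is loose and $\ell(S)=N$.*

*Proof.* Take a new point that is not below an old point $u$, choosing $u$ to be a base point if $\mathsf V$ is loose. Lemma 5.1 gives $X=[E\prec D,\{x\}]$ with root $x$ and $E\subseteq\{x\}$. If $\mathsf V$ is not loose, we may take $D$ dense, so that $\{x\}\ll D\ll N_X$.

If $\mathsf V$ is loose, then $D$ contains a maximal point. Suppose that it misses another. Classify the normal points other than $x$ by whether all, none, or only some of their maximal successors lie in $D$. The resulting finite quotient has an automorphism exchanging its two maximal points.

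Map $X$ onto $[\{x\}]$ over this quotient by deleting $s_1$. Amalgamate this map with its composite with the automorphism. Every maximal normal point now lies below a point having $s_1$ as a coordinate. Apply Lemma 5.1(iii) to these points and to the points with coordinates $(s_2,s_2)$, and pass to a maximal point over $x$.

In all cases, therefore, $\mathsf V$ contains $[\mathsf n\prec\mathsf d,\mathsf n]$ or $[\mathsf d,\mathsf n]$.

(i) Only the first alternative is possible, and Lemma 5.4 gives $[\mathsf n\prec\mathsf n,\mathsf n]$. If $\mathsf V$ is not loose, the remaining claim is an instance of $[\mathsf n\prec\mathsf o,\mathsf n]$.

If it is loose, amalgamate $[E\prec D]$ and $[E\prec N]$, both given by Lemma 5.6, over $[E]$ by deleting their upper points. The result maps onto $[E\prec N]$: send points over $r$ to $r$, and all other points with a coordinate $s$ to $s$. Amalgamate this map with the map $[E\prec N,E]\to[E\prec N]$ that deletes $s_2$. Apply Lemma 5.1(iii) to the points over the top of $[E\prec D]$ and the points over $s_2$.

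(ii) Suppose that the first alternative holds. Then $[\mathsf n\prec\mathsf n]\in\mathsf V$, so Lemma 5.8 and (R1) give $[\mathsf n\prec\mathsf n]\sqcup[\mathsf n]\in\mathsf V$. Map this onto $[\mathsf n\prec\mathsf n]$, sending the isolated point $e$ to the top. Amalgamate with the map from $[\mathsf n\prec\mathsf d,\mathsf n]$ that deletes $s_1$. Points over $e$ and points over $s_1$ have no common abnormal lower bound. Thus $[\mathsf d,\mathsf n]\in\mathsf V$.

By (R1), it remains to obtain $[D,D']$ for dense $D,D'$. If $\mathsf V$ is loose, (R1) gives $[N,D]\sqcup[D']$, and we delete the first point. If not, then $\lambda$ has unbounded depth. Add a new point above each maximal point of $N$, so that $D,D'\ll N$ and $N$ is dense in the enlarged poset. Argue in the same way there, and map back onto $N$. ∎

**Lemma 5.11.** *Suppose that $\mathsf V$ splits, and that it either has no new points or is neither stacked nor principal. Then $[F_1,F_2]\in\mathsf V$. Over a finite $N$, it contains every disjoint union of blocks in $\beta$, one at each maximal point.*

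*Proof.* Take $X=[E\prec F_1,F_2]$ from Lemma 5.5, and suppose that $E\neq\emptyset$. Then $\mathsf V$ has new points, and it is loose by Lemma 5.9.

If $\beta$ is not rooted, amalgamate $X$ with $[\mathsf b,\mathsf b]$ over $[\mathsf b]$, deleting nothing. If $\beta$ is rooted, amalgamate $X$ with $X\sqcup[\mathsf n]$ over $[\mathsf n]$, retaining only $r$ on the first side and only the isolated point on the second.

In either case, the set of points with coordinates $(s_i,s_i)$ has label $F_i$. In the rooted case, this is because it contains the least point of $Q(y)$ for every maximal $y$ over $F_i$. The two sets have no common abnormal lower bound. So $[F_1,F_2]\in\mathsf V$.

If $N$ has at least two maximal points, then for each maximal $y$, pullback gives a two-point antichain labelled by ${\downarrow}y$ and by the downset of the other maximal points. Amalgamate all of these over $[N]$, deleting nothing. Coordinates are constant along the order among the abnormal points not lying over $\infty$.

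For each $y$, merge the points that take the first value in coordinate $y$ and the second in all other coordinates. Delete the rest. We obtain an antichain with labels ${\downarrow}y$. Substitute the blocks, using Lemma 5.5, and delete the points corresponding to empty blocks. ∎

## 6. Completeness of the list

**Proposition 6.1.** *There is a description $\mathfrak d$ such that all spaces in $\mathsf V$ satisfy $\mathfrak d$ and all standard diagrams for $\mathfrak d$ belong to $\mathsf V$.*

*Proof.* Take $\lambda$ and $\beta$ as in Section 5, and allow splitting exactly when $\mathsf V$ splits. With splitting, we may assume that no base is empty, since added points can be deleted afterwards. There are five cases.

**Case 1: there are no new points.** Then $\mathsf V$ satisfies family 0. The standard diagrams belong to $\mathsf V$ because it realizes $\beta$ at $\mathsf b$, and by Lemma 5.11.

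**Case 2: there are new points, and each is least in its set $Q(x)$.** Then $\mathsf V$ is stacked, and it is principal by Lemma 5.8.

Suppose that the formula in (C7) fails. Under its antecedent, take a maximal point $x$ refuting $\Box(a\to b)$. It is critical. A point of $Q(x)\cap(a\setminus b)$ is new, hence least, so $x$ refutes $\Box a\to\Box b$. This is a contradiction. Thus $\mathsf V$ satisfies family 3.

In a standard diagram, let $S_w$ consist of the points $m_v$ with $v\ge w$ and, if $\mathsf V$ splits, the bases above $w$. For non-maximal $w$,
$$S_w={\downarrow}w+\bigsqcup_v S_v,$$
where $v$ ranges over the immediate successors of $w$.

Two disjoint non-empty groups of the non-empty $S_v$ have total labels $D_1,D_2$ with $D_1\cap D_2={\downarrow}w\ll D_i$. These labels are dense, or regular if $\mathsf V$ splits. Lemmas 5.5 and 5.6, with (R2) and (R3), therefore give $S_w\in\mathsf V$ by downward induction. If $\mathsf V$ does not split, Lemma 5.7 adds the base.

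**Case 3: $\mathsf V$ is stacked, and some new point is not least.** By Lemmas 5.7 and 5.9, $\beta$ is rooted, there is no splitting, (C5) holds, and $\lambda$ has depth two or is LC. Let $\gamma$ be the least class containing the set of new points at every critical point. Then $\gamma\notin\{\mathsf O,\mathsf P\}$, and $\mathsf V$ realizes $\gamma$ at $\mathsf n$ by Lemma 5.1.

If $\lambda$ has depth two, inner points are new, so $\mathsf V$ satisfies family 2. Lemma 5.7 gives the standard diagrams.

Let $\lambda=\mathrm{LC}$. Lemma 5.6(ii) excludes $[\mathsf n,\mathsf n]$. Hence $\mathsf V$ is principal by Lemma 5.8, and $\gamma\in\{\mathsf L,\mathsf R\}$.

If the formula in (C6) failed, there would be normal points $x\le y$, with $x$ refuting $\Box(b\to a)$ and $y$ satisfying $\Box a$ but not $\Box b$. The greatest point refuting $\Box(b\to a)$ would lie strictly below $y$. It would have a new point in $b$ and an old point outside $b$, contrary to stackedness. So (C6) holds. If $\gamma=\mathsf R$, we have family 4.

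If $\gamma=\mathsf L$, each $I(x)$ is a chain. Otherwise two incomparable inner points would give $[E\prec D_1,D_2]$ with dense labels. Here $D_1=D_2$ by (C6), and $E=D_1$ by (C2), contradicting $\gamma=\mathsf L$. So we have family 2.

In both situations, start with the inner part built in Case 2. Substitute the required block for each $m_w$, using (R2) and Lemma 5.6(i). Then add the base by Lemma 5.7.

**Case 4: $\mathsf V$ is principal and not stacked.** It satisfies family 1 if it is loose, and family 2 otherwise by Lemma 5.9. In both cases $\gamma=\mathsf R$.

Write the block at $w$ as ${\downarrow}w+C_w$. By adding a point to be deleted later, we may assume that $C_w\neq\emptyset$. The block lies in $\mathsf V$ by Lemma 5.10(i). Repeat the induction of Case 2. At each step, join the block to ${\downarrow}w+\bigsqcup_vS_v$ by (R3) and Lemma 5.10(i). This builds the whole diagram if $\mathsf V$ splits, and its inner part $S$ otherwise.

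If $\mathsf V$ is not loose, Lemma 5.7 adds the base. Suppose that it is loose and does not split, and that $S$ and $B$ are non-empty. Let $P$ be the set of non-maximal points. Map $S$ onto $[P\prec P]$ by sending the points $m_w$ to $r$ and all others to $s$.

The rules and Lemmas 5.6 and 5.10(i) give $P+(B\sqcup[P])\in\mathsf V$. This maps onto $[P\prec P]$ by deleting $B$. Lemma 5.2 now gives the standard diagram.

**Case 5: $\mathsf V$ is neither principal nor stacked.** Let $\gamma$ be the least of $\mathsf A,\mathsf F,\mathsf T$ containing all sets $Q(x)$ if $\mathsf V$ is loose, and all sets $I(x)$ otherwise. Then $\mathsf V$ satisfies family 1 or family 2, respectively.

By Lemmas 5.7, 5.10(ii), and 5.11, blocks and trees with dense labels can be combined with one another and with the bases as standard diagrams require. This settles $\gamma=\mathsf A$. For $\gamma\ne\mathsf A$ we need two observations.

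*Observation 1.* Let $D_1\cap D_2=E$ consist of the root, with $E\ll D_i$. If $\mathsf V$ contains $[E\prec D_1]\sqcup[D_2]$ and $[E\prec D_2]\sqcup[D_1]$, then it contains $[\mathsf n\prec\mathsf n]$.

Indeed, amalgamate them over $[E\prec D_1\cup D_2]$, deleting nothing. A point with coordinates $(r,r)$ lies below a point with coordinates $(s,s)$. At a maximal point over the root, both are new.

*Observation 2.* Let $\gamma=\mathsf T$ and $[\mathsf n\prec\mathsf c]\in\mathsf V$, where $\mathsf c\in\{\mathsf n,\mathsf o\}$. Then $\mathsf V$ contains a shape $[E\prec D_1,D_2]$ over a space with critical root $w\in E$. Here $D_2=\{w\}$ if $\mathsf c=\mathsf n$, and $D_2$ is dense in either case.

To see this, first obtain from Lemma 5.1 a shape $[E\prec D_1,D_2]$ with $E\ne\emptyset$. If $E$ is dense, pass to a maximal point of $E$. Otherwise $\mathsf V$ is loose and contains $[\mathsf b\prec\mathsf b,\mathsf b]$; substitute $[\mathsf b,\mathsf n]$ for its lower point. Either way, we have a diagram with a minimal point $r$, labelled by the critical root, whose strict upset is an antichain $\{s_1,s_2\}$.

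Amalgamate it with $[\mathsf n\prec\mathsf c]$ over $[\mathsf n]$, retaining only $r$ and the lower point of the chain. Pass to a maximal point $w$ over the root. A point over $r$ lies below points $p_1,p_2$ over $s_1,s_2$, and below a point $p_3$ over the top of the chain. If neither $p_1$ nor $p_2$ lies over that top, then $p_3$ is above neither and below at most one of them. So two of the three are incomparable, with one lying over the top. Apply Lemma 5.1(iii).

*Subcase 5a: $[\mathsf n\prec\mathsf n]\in\mathsf V$.* Observation 2 and Lemma 5.4 show that $\mathsf V$ realizes $\gamma$ at $\mathsf n$. It therefore contains the standard diagrams of family 1 or 2.

*Subcase 5b: $[\mathsf n\prec\mathsf n]\notin\mathsf V$ and $[\mathsf n\prec\mathsf o]\in\mathsf V$.* Condition (C8) holds. The class $\lambda$ has unbounded depth, and Observation 1 excludes the diamond. So $\lambda=\mathrm{LC}$, and $\mathsf V$ satisfies family 6a or 6b.

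If $\gamma=\mathsf T$, the labels in Observation 2 are nested. Lemma 5.4 gives $[E\prec D,D]$ with $D$ dense. Passing to the greatest point of $E$ gives $[\mathsf n\prec\mathsf o,\mathsf o]$, because $[\mathsf n\prec\mathsf n]\notin\mathsf V$. Rules (R2) and (R3) now produce all the required trees.

*Subcase 5c: neither shape belongs to $\mathsf V$.* Every $I(x)$ is an antichain, by Lemma 5.1(ii). Since $\gamma\ne\mathsf A$, the variety is loose and some $Q(x)$ contains points $q<u$.

We first obtain $[\mathsf n\prec\mathsf b]$. If $q$ is a base point, then $[\mathsf b\prec\mathsf b]\in\mathsf V$. Substitute $[\mathsf b,\mathsf n]$ for its lower point, and merge the two points labelled $\mathsf b$. If $q$ is inner, we obtain $[\{x\}\prec D]$ at a critical root $x$. Amalgamate this with $[\mathsf b]$ over the one-point normal space. Apply Lemma 5.1(ii), taking $G$ to be the points over $r$ and $C$ to be all other points with an abnormal coordinate different from $\infty$.

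Next, $\mathsf V$ does not split. Otherwise, amalgamate $[\mathsf n\prec\mathsf b]$ and $[F_1,F_2]$ over $[\mathsf b]$, deleting nothing, and pass to a maximal point over the root of the fork. A point over $r$ and all its successors not over $\infty$ lie over the same $s_i$. This gives $[\mathsf n\prec F_i]$ for one $i$, hence for both by symmetry. Rule (R1) and Observation 1 then give a contradiction.

Now map $[\mathsf n\prec\mathsf b]\sqcup[\mathsf n]$ onto $[\mathsf n,\mathsf n]$ in both possible ways, deleting $s$, and amalgamate. Above the inner points with a coordinate $r$ lie points with coordinates $(s,\infty)$ and $(\infty,s)$. These are incomparable base points. Hence $\beta\in\{\mathsf A,\mathsf F,\mathsf R,\mathsf T\}$, and $\mathsf V$ satisfies family 5.

Suppose that $\beta\ne\mathsf R$, so that $[\mathsf b,\mathsf b]\in\mathsf V$. The rules give the standard diagrams, provided that $[\mathsf n\prec\mathsf b,\mathsf b]\in\mathsf V$ when $\gamma=\mathsf T$. Any shape $[E\prec D_1,D_2]$ with $E$ dense and non-empty yields this one. Indeed, pass to a maximal point of $E$; neither $D_i$ can be dense, and there is no splitting.

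If the shape supplied by $\gamma=\mathsf T$ has $E$ non-dense, then $[\mathsf b\prec\mathsf b,\mathsf b]\in\mathsf V$. Amalgamate it with $[\mathsf n\prec\mathsf b]\sqcup[\mathsf b\prec\mathsf b]$ over $[\mathsf b\prec\mathsf b]$, sending lower points to $r$ and upper points to $s$. Take the two sets of points lying over $s_1$ or $s_2$, respectively, and over the top of $[\mathsf n\prec\mathsf b]$. Their common abnormal lower bounds are precisely the points over the point labelled $\mathsf n$. This supplies a shape with $E$ dense.

Finally, let $\beta=\mathsf R$. If the base is empty, Lemma 5.10(ii) suffices. Otherwise write the required trees as $D_j+S_j$. Above the least point of the base, attach a chain $p_j<a_j$ with label $N$ for each $j$. The resulting base is in $\mathsf V$.

Substitute $[N,D_j]$ for $p_j$, letting $S'$ consist of its first point. This is permitted because $[N\prec N]\sqcup[D_j]\in\mathsf V$. Merge that first point into $a_j$. Then substitute $S_j$ for $a_j$, using $N+S_j\in\mathsf V$, or delete $a_j$ if $S_j$ is empty. The result is the standard diagram. ∎

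*Proof of Theorem A.* By Theorem 4.1 and Proposition 2.1(i), all varieties on the list have the amalgamation property.

Conversely, let $\mathsf V$ have the property. Its algebras satisfying $\mathrm f\approx\mathrm e$ also have it, so they are defined by $\mathrm f$ and some $\rho_k$. If these exhaust $\mathsf V$, it is on the list. Otherwise take $\mathfrak d$ from Proposition 6.1.

By Proposition 4.3 with $X=Y=Z$, every formula refuted in a normal-rooted space satisfying $\mathfrak d$ is refuted in a standard diagram, and hence in $\mathsf V$. So all such spaces belong to $\mathsf V$. It follows that $k\ge\kappa(\mathfrak d)$ and $\mathsf V=\mathsf V(\mathfrak d,k)$.

It remains to check that the entries are distinct. The variety $\mathsf V(\mathfrak d,k)$ determines $k$, $\lambda$, $\beta$, and whether splitting is allowed. These are witnessed by spaces with no normal points, with no abnormal points other than $\infty$, with one normal point, and by $[F_1]$, respectively. The family and $\gamma$ are recovered as follows.

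- Family 0 has no new points. Family 3 has new points, all of them least.
- Among the other families, exactly 1, 5, and 6a are loose.
- The least class containing all sets of new points is $\gamma$ in families 1 and 2, $\mathsf R$ in family 4, and $\mathsf A$ in families 5 and 6.
- Family 4 is stacked, whereas family 2 with $\lambda=\mathrm{LC}$ and $\gamma=\mathsf R$ contains $[\mathsf n\prec\mathsf o,\mathsf n]$.
- Among the descriptions whose new points form antichains and that remain to be distinguished, only family 6 contains $[\mathsf n\prec\mathsf o]$. Family 5 contains $[\mathsf n\prec\mathsf b]$, whereas family 1 with $\gamma=\mathsf A$ does not.
- In families 5 and 6a, $\operatorname{rk}\gamma$ is the largest rank of a set $Q(x)$. In family 6b, it is the largest rank of a set $I(x)$.

The count in Section 3 therefore proves (i), and (ii) follows from Proposition 2.1(i). ∎

*Proof of Theorem B.* By the preceding proof, every such logic is on the list. It is finitely axiomatized by Lemma 3.1 and has the finite model property by Theorem 4.1. Hence it is decidable. ∎
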